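\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{parskip}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}

\title[Spherical extension theorems below $L^4$]{Spherical extension theorems below $L^4$ in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study spheres of radius $j$ in $\F_q^d$, where $d$ is odd and $(-1)^{(d-1)/2}j$ is not a square. We determine all $L^p\to L^r$ extension estimates with $r\ge (2d+10)/(d+1)$, and with $r\ge (2d+8)/(d+1)$ over prime fields. This improves $L^p\to L^4$ theorems of Koh and Pham and of Pham and Xue. We also lower the Stein--Tomas exponent for these spheres to $(2d+4)/d$. The main tools are a point-circle incidence bound and a reduction to three dimensions. As an application of the method, we obtain the $L^2\to L^{10/3}$ estimate for the paraboloid in $\F_q^3$ for every $q\equiv 3\bmod 4$.
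\end{abstract}
\maketitle

\section{Introduction}
Let $\F_q$ be a finite field of odd order, $\chi$ a nontrivial additive character, and $\eta$ the quadratic character, with $\eta(0)=0$. Write $Q(x)=x\cdot x$. For $j\ne0$, the sphere of radius $j$ is
\[S_j=\{\xi\in\F_q^d\colon Q(\xi)=j\}.\]
A variety $V\subset\F_q^d$ carries its uniform probability measure $d\sigma$. For functions $g$ on $\F_q^d$ and $f$ on $V$, put
\[\widehat g(\xi)=\sum_{x\in\F_q^d}g(x)\chi(-x\cdot\xi),\qquad (fd\sigma)^\vee(x)=\frac1{|V|}\sum_{\xi\in V}f(\xi)\chi(x\cdot\xi).\]
The norms $\|\cdot\|_p$ are taken with counting measure, and $p'$ is the exponent conjugate to $p$. Constants in $\ll$, $\sim$ and $O(\cdot)$ depend only on $d$ and the exponents, unless we say otherwise. We write $R_V^*(p\to r)\ll1$ if
\[\|(fd\sigma)^\vee\|_r\ll\|f\|_{L^p(V,d\sigma)}\quad\text{for all } f.\]
The problem of finding all such pairs $(p,r)$ was posed by Mockenhaupt and Tao \cite{MT}.

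Iosevich and Koh \cite{IK} proved the Stein--Tomas estimate $R^*_{S_j}(2\to\frac{2d+2}{d-1})\ll1$. In even dimensions, Pham and Xue \cite{PX1} recently reached the optimal exponent $\frac{2d+4}{d}$. In odd dimensions the answer depends on the radius. If $(-1)^{(d-1)/2}j$ is a square, then $S_j$ contains an affine subspace of dimension $\frac{d-1}2$, and the Stein--Tomas estimate is sharp. We consider the other case, and call $S_j$ \emph{elliptic} if
\[d\ge3\text{ is odd}\quad\text{and}\quad\eta\big((-1)^{(d-1)/2}j\big)=-1.\]
The largest affine subspaces on an elliptic sphere have dimension $\frac{d-3}2$. Their characteristic functions show that $R^*_{S_j}(p\to r)\ll1$ requires
\begin{equation}\label{nec}
\frac{d+3}{r}\le\frac{d+1}{p'}.
\end{equation}

Koh and Pham \cite{KP} proved $R^*_{S_j}(\frac{4d}{3d-2}\to4)\ll1$ when $d\equiv q\equiv3\bmod4$ and $j$ is a square. The other elliptic spheres had been treated, with the same exponent, by Koh, Pham and Vinh \cite{KPV}, who conjectured that \eqref{nec} is sufficient when $r=4$. This has now been confirmed.

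\begin{theorem}[Pham and Xue \cite{PX2}]\label{thm:PX}
If $S_j$ is elliptic, then $R^*_{S_j}\big(\frac{4d+4}{3d+1}\to4\big)\ll1$.
\end{theorem}

By interpolation, \eqref{nec} is sufficient for every $r\ge4$. It is expected to remain sufficient until $p$ reaches $2$.

\begin{conjecture}\label{conj}
If $S_j$ is elliptic, then $R^*_{S_j}\big(2\to\frac{2d+6}{d+1}\big)\ll1$.
\end{conjecture}

Kang and Koh \cite{KK} verified the dual inequality for functions that are homogeneous of degree zero. For general functions, to our knowledge, no case of equality in \eqref{nec} with $r<4$ has been established, and the Stein--Tomas exponent has not been improved. Our main results do both.

\begin{theorem}\label{thm:sharp}
Let $S_j\subset\F_q^d$ be elliptic. Suppose that either
\begin{enumerate}
\item $r\ge\frac{2d+10}{d+1}$, or
\item $q$ is prime and $r\ge\frac{2d+8}{d+1}$.
\end{enumerate}
Then $R^*_{S_j}(p\to r)\ll1$ if and only if \eqref{nec} holds.
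\end{theorem}

\begin{theorem}\label{thm:L2}
Let $S_j\subset\F_q^d$ be elliptic. Then
\[R^*_{S_j}\left(2\to\frac{2d+4}{d}\right)\ll1.\]
\end{theorem}

The table shows the smallest admissible $r$ in the first few dimensions.
\begin{center}\small
\begin{tabular}{c|ccc|cc|c}
&\multicolumn{3}{c|}{optimal $p$}&\multicolumn{2}{c|}{$p=2$}&\\
$d$&\cite{PX2}&new, all $q$&new, prime $q$&\cite{IK}&new&Conjecture \ref{conj}\\ \hline
$3$&$4$&$4$&$7/2$&$4$&$10/3$&$3$\\
$5$&$4$&$10/3$&$3$&$3$&$14/5$&$8/3$\\
$7$&$4$&$3$&$11/4$&$8/3$&$18/7$&$5/2$
\end{tabular}
\end{center}

For $d=3$, part (1) of Theorem \ref{thm:sharp} is Theorem \ref{thm:PX}. Part (2) uses the Szemer\'edi--Trotter theorem over prime fields, due to Lewko \cite{Le2} and to Miao and Xie \cite{MX}. No other step depends on a recent preprint.

We do not prove Conjecture \ref{conj}. We do show that it is essentially a problem in three dimensions. For $t>2$, let $\Lambda(t)$ be the assertion that all elliptic spheres $S_j\subset\F_q^3$ satisfy
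\[\Big(q^{-3}\sum_{x\in\F_q^3}\Big|\sum_{\xi\in S_j}f(\xi)\chi(x\cdot\xi)\Big|^t\Big)^{1/t}\ll\|f\|_2\quad\text{for all } f.\]

\begin{theorem}\label{thm:equiv}
Conjecture \ref{conj} in dimension $d$ implies $\Lambda(\frac{2d+6}{d+1})$, and it follows from $\Lambda(t)$ for any $t>\frac{2d+6}{d+1}$. In particular, if it holds in one odd dimension, then it holds in all larger odd dimensions.
\end{theorem}

This indicates the difficulty of the remaining range. Fix an integer $j>0$, and let $q\to\infty$ through primes modulo which $-j$ is not a square. Then $\Lambda(t)$ yields $\|\varphi\|_{L^t}\ll\|\varphi\|_{L^2}$ for all Laplace eigenfunctions $\varphi$ on $\mathbb R^3/\mathbb Z^3$, uniformly in the eigenvalue. We know of no such bound for any $t>2$. This passage to lattice points is due to Lewko \cite{Le1}.

\medskip
\paragraph{\textbf{An application:}} Let $P\subset\F_q^3$ be the paraboloid $\xi_3=\xi_1^2+\xi_2^2$, with $q\equiv3\bmod4$. Mockenhaupt and Tao \cite{MT} conjectured that $R_P^*(2\to r)\ll1$ for $r\ge3$, and proved it for $r>18/5$. The best range so far is $r>10/3$, for prime $q$ only \cite{Le2,MX}. Our argument gives the endpoint over all these fields, and in this case it is elementary.

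\begin{theorem}\label{thm:par}
If $q\equiv3\bmod4$, then $R_P^*(2\to10/3)\ll1$.
\end{theorem}

\section{A point-circle incidence theorem}
In Sections 2--4, $S=S_j$ is an elliptic sphere in $\F_q^3$. Thus $-j$ is not a square, $|S|=q^2-q$, and $S$ contains no line. For a matrix, $\|\cdot\|$ is the operator norm on $\ell^2$.

Let $M$ be the point-line incidence matrix of $\mathbb P^2(\F_q)$, and let $J$ be the all-ones matrix. All row and column sums of $M$ equal $q+1$, and $MM^*=qI+J$. Hence
\begin{equation}\label{plane}
\|M-J/q\|=q^{1/2}.
\end{equation}
Now fix $u\in\F_q^3$, and attach to each $\xi\in S\setminus\{u\}$ the plane section $\{\zeta\in S\colon\xi+\zeta-u\in S\}$. These circles are as well distributed as lines in a plane.

\begin{theorem}\label{thm:inc}
For $u\ne0$, the matrix
\[T_u(\xi,\zeta)=1_S(\xi+\zeta-u)-\frac1q,\qquad\xi,\zeta\in S\setminus\{u\},\]
satisfies $\|T_u\|\ll q^{1/2}$.
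\end{theorem}

The general point-plane incidence bound gives only $\|T_u\|\ll q$. Pham and Xue \cite{PX1} introduced these matrices in even dimensions, and bounded them through Hecke operators and Drinfeld's theorem. Our argument is different. We first save a small power of $q$, and then show that the saving improves itself, because Frobenius weights are integers. Integrality of weights is used in a similar way, for a single exponential sum, in Hooley's method of moments \cite{Ho}.

\section{Proof of Theorem \ref{thm:inc}}
We begin with the weak bound.

\begin{lemma}\label{lem:weak}
If $u\ne0$ and $u\notin S$, then $\|T_u\|\ll q^{7/8}$.
\end{lemma}

\begin{proof}
On $\F_q^4$, put $\langle(\xi,t),(\xi',t')\rangle=\xi\cdot\xi'-jtt'$. The determinant $-j$ is not a square. So the set $\mathcal O\subset\mathbb P^3(\F_q)$ of isotropic points has $q^2+1$ elements and contains no line, and its affine part is $S$. The linear map
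\[\Phi(\xi,t)=\Big(tu-\xi,\ \frac{(Q(u)+j)t-2u\cdot\xi}{2j}\Big)\]
is invertible, since $Q(u)\ne j$. For $\xi\in S$, let $a_\xi=\Phi(\xi,1)$. With $v=u-\xi$, we have $a_\xi=(v,Q(v)/(2j))$, and for $\zeta\in S$,
\[Q(\xi+\zeta-u)-j=-2\langle a_\xi,(\zeta,1)\rangle,\qquad\langle a_\xi,a_\xi\rangle=Q(v)\Big(1-\frac{Q(v)}{4j}\Big).\]
Thus $T_u$ is a submatrix of the $S\times\mathcal O$ matrix $\widetilde T(\xi,z)=1_{\langle a_\xi,z\rangle=0}-1/q$.

Call $\xi$ \emph{good} if $\langle a_\xi,a_\xi\rangle\ne0$. Since $Q(v)=Q(u)+j-2u\cdot\xi$ and $u\ne0$, the other points of $S$ lie on two planes, so there are $O(q)$ of them. The plane $a_\xi^\perp$ meets $\mathcal O$ in $q+1$ points if $\xi$ is good, and in one point otherwise. Define
\[\Delta(a,b)=\langle a,b\rangle^2-\langle a,a\rangle\langle b,b\rangle,\qquad N(\xi,\xi')=\eta(\Delta(a_\xi,a_{\xi'})).\]
For $\xi\ne\xi'$, the line $a_\xi^\perp\cap a_{\xi'}^\perp$ meets $\mathcal O$ in $1-N(\xi,\xi')$ points. Indeed, if $\Delta=\Delta(a_\xi,a_{\xi'})\ne0$, the form on this line has determinant $j\Delta$ up to squares, so it has $1+\eta(-j\Delta)$ isotropic points. If $\Delta=0$, the form has rank one.

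It follows that the entries of $\widetilde T\widetilde T^*+N$ are $O(q)$ on the diagonal, $O(1/q)$ at pairs of distinct good points, and $O(1)$ at the remaining $O(q^3)$ pairs. Bounding the off-diagonal part by its Hilbert--Schmidt norm, we get
\begin{equation}\label{TN}
\|T_u\|^2\le\|N\|+O(q^{3/2}).
\end{equation}

We claim that, for each good $\xi$, all but $O(q)$ points $\xi'\in S$ satisfy
\begin{equation}\label{LW}
N^2(\xi,\xi')=\sum_{\zeta\in S}\eta(D(\zeta))=O(q^{3/2}),\qquad D(\zeta):=\Delta(a_\xi,a_\zeta)\Delta(a_{\xi'},a_\zeta).
\end{equation}
Work over $\overline{\F}_q$. The map $\Phi$ identifies the projective closure of the sphere with a smooth quadric $Y$ through $[a_\xi]$. The quadratic form $\Delta(a_\xi,\cdot)$ has rank three, with radical spanned by $a_\xi$. So it defines a smooth conic in the plane of lines through $[a_\xi]$. Projection from $[a_\xi]$ maps an open subset of $Y$ isomorphically onto the complement of a line in that plane. Hence $\Delta(a_\xi,\cdot)$ vanishes to order exactly one along some irreducible curve $\Gamma\subset Y$.

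Choose $[y]\in\Gamma$. The form $\Delta(\cdot,y)$ has rank one or three, so it does not vanish identically on $Y$. Therefore $\Delta(a_{\xi'},y)\ne0$ for all but $O(q)$ points $\xi'$. For such $\xi'$, the quartic form $\Delta(a_\xi,\cdot)\Delta(a_{\xi'},\cdot)$ has a simple zero along $\Gamma$. The function $D$ is this form divided by the fourth power of a linear form, so $D$ is not a square in the function field of $Y$. Thus the surface $\{(\zeta,w)\colon Q(\zeta)=j,\ w^2=D(\zeta)\}$ is geometrically irreducible. It has bounded degree, so it has $q^2+O(q^{3/2})$ rational points by the Lang--Weil theorem \cite{LW}. This proves \eqref{LW}.

Using the trivial bound $q^2$ for the $O(q^3)$ other entries of $N^2$, we obtain
\[\|N\|^4\le\sum_{\xi,\xi'}|N^2(\xi,\xi')|^2\ll q^4\cdot q^3+q^3\cdot q^4.\]
The lemma now follows from \eqref{TN}.
\end{proof}

In the next two lemmas, varieties are affine, defined over $\F_q$, and possibly reducible.

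\begin{lemma}\label{lem:int}
Let $\pi_i\colon Y_i\to X$ be finitely many morphisms of varieties, and let $c_i\in\mathbb Q$ and $e_i\in\mathbb Z$. For $x\in X(\F_{q^s})$, put
\[\tau_s(x)=\sum_ic_i\,q^{e_is}\,\#\{y\in Y_i(\F_{q^s})\colon\pi_i(y)=x\}.\]
Then $\limsup_{s\to\infty}\big(\sum_{x\in X(\F_{q^s})}\tau_s(x)^2\big)^{1/s}$ is either zero or an integer power of $q$.
\end{lemma}

\begin{proof}
In this proof, constants may depend on everything except $s$. Fix a prime $\ell\nmid q$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$. We use Deligne's theorem \cite[Th\'eor\`eme 3.3.1]{De}: if a sheaf $\mathcal G$ is mixed of weights at most $w$, then $R^a\pi_!\mathcal G$ is mixed of weights at most $w+a$. Here a mixed sheaf is an iterated extension of pointwise pure sheaves of \emph{integer} weights.

By the Grothendieck trace formula, $\tau_s$ is a rational combination of the trace functions of the mixed sheaves $R^a\pi_{i!}\overline{\mathbb Q}_\ell(-e_i)$. We can therefore partition $X$ into finitely many smooth connected locally closed sets $U$, on each of which
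\[\tau_s(x)=\sum_ib_i\operatorname{Tr}(\mathrm{Frob}_{x,q^s}\mid\cL_i).\]
Here the $b_i$ are nonzero rationals, and the $\cL_i$ are pairwise non-isomorphic irreducible lisse sheaves on $U$, pure of integer weights $w_i$. The upper limit for $X$ is the largest of those for the sets $U$. So it is enough to treat one $U$ on which the sum is not empty.

Let $n=\dim U$, $w=\max w_i$, and
\[\Sigma(s)=q^{-s(n+w)}\sum_{x\in U(\F_{q^s})}\tau_s(x)^2.\]
Clearly $\Sigma(s)=O(1)$. It suffices to show that $\Sigma(s)$ does not tend to zero, for then the upper limit is $q^{n+w}$.

By purity, the complex conjugate of the trace function of $\cL_k$ is $q^{sw_k}$ times that of $\cL_k^\vee$. The trace formula and Deligne's theorem now give
\[\Sigma(s)=\sum_{w_i=w_k=w}b_ib_k\operatorname{Tr}(\mathrm{Frob}^s\mid H_{ik})+O(q^{-s/2}),\]
where $H_{ik}=H_c^{2n}(U_{\overline{\F}_q},\cL_i\otimes\cL_k^\vee)(n)$. By Poincar\'e duality, $H_{ik}$ is dual to $H^0(U_{\overline{\F}_q},\cL_i^\vee\otimes\cL_k)$. On the latter space, Frobenius has eigenvalues of modulus one, and its fixed vectors are the homomorphisms $\cL_i\to\cL_k$ over $U$. By Schur's lemma, $1$ is an eigenvalue exactly when $i=k$. Hence the Ces\`aro means of $\Sigma(s)$ converge to a limit that is at least $\sum_{w_i=w}b_i^2>0$.
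\end{proof}

We also need Bombieri's bound for the total degree of a zeta function. What matters is that it is only exponential in the number of variables and equations.

\begin{lemma}[\cite{Bo}]\label{lem:Bo}
Let $Y\subset\mathbb A^n$ be defined by $e$ equations of degree at most $D$. There are at most $(4D+9)^{n+e}$ complex numbers $\gamma_i$, and signs $\epsilon_i$, such that $\#Y(\F_{q^s})=\sum_i\epsilon_i\gamma_i^s$ for all $s\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:inc}]
We distinguish two cases.

{\bf Case 1:} Suppose that $u\in S$. For $\xi,\zeta\in S$,
\begin{equation}\label{right}
Q(\xi+\zeta-u)-j=2(\xi-u)\cdot(\zeta-u).
\end{equation}
As $S$ contains no line, the map $\xi\mapsto[\xi-u]\in\mathbb P^2(\F_q)$ is injective on $S\setminus\{u\}$. So $T_u$ is a submatrix of the matrix in \eqref{plane}.

{\bf Case 2:} Suppose that $u\notin S$. Keep $q$, $j$ and $u$ fixed. Let $T^{(s)}$ be the symmetric matrix with entries $1_{Q(\xi+\zeta-u)=j}-q^{-s}$, indexed by the sphere of radius $j$ in $\F_{q^s}^3$. For odd $s$ this sphere is still elliptic, so $\|T^{(s)}\|\ll q^{7s/8}$ by Lemma \ref{lem:weak}. The indicator of the odd integers is
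\[o(s)=1-\tfrac12\#\{w\in\F_{q^s}\colon w^2=-j\}.\]
For $k\ge0$, define
\[m_k(s)=o(s)\operatorname{Tr}\big((T^{(s)})^{2k}\big)=\sum_{\xi,\zeta}\Big(o(s)\,(T^{(s)})^k(\xi,\zeta)\Big)^2,\]
and let $\rho_k=\limsup_{s\to\infty}m_k(s)^{1/s}$. After expanding the matrix product, the function being squared has the form required in Lemma \ref{lem:int}, with $X$ the product of two spheres. Thus each $\rho_k$ is zero or an integer power of $q$.

Since $m_{k+1}(s)\le\|T^{(s)}\|^2m_k(s)$, we have $\rho_{k+1}\le q^{7/4}\rho_k$. By integrality, this forces $\rho_{k+1}\le q\rho_k$. As $\rho_0=q^2$, we conclude that $\rho_k\le q^{k+2}$.

It remains to return to $s=1$. For $k\ge1$, the trace of $(T^{(s)})^{2k}$ is a sum of $2^{2k}$ terms $\pm q^{-es}\#Y(\F_{q^s})$, where $Y\subset\mathbb A^{6k}$ is defined by at most $4k$ quadratic equations. Apply Lemma \ref{lem:Bo}, write $o(s)=(1-(-1)^s)/2$, and collect equal terms. We get
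\[m_k(s)=\sum_ic_i\gamma_i^s\quad(s\ge1),\qquad\sum_i|c_i|\le2^{2k}17^{10k},\]
with distinct nonzero $\gamma_i$ and nonzero $c_i$. The rational function $\sum_sm_k(s)z^s$ has a pole at each $1/\gamma_i$, so $|\gamma_i|\le\rho_k$. Therefore
\[\|T_u\|^{2k}\le m_k(1)\le2^{2k}17^{10k}q^{k+2}.\]
Letting $k\to\infty$ gives $\|T_u\|\le2\cdot17^5q^{1/2}$.
\end{proof}

\section{Two bounds in three dimensions}
In any dimension, for $f$ on a sphere and $g$ on the ambient space, we write
\[\cF f(x)=\sum_\xi f(\xi)\chi(x\cdot\xi),\qquad B(f,g)=\sum_xg(x)\cF f(x).\]
Our first bound is a local $L^2$ estimate. The identity \eqref{identity} in its proof is the convolution identity of Pham and Xue \cite[Section 3]{PX1}, which we apply to the Fourier transform of a set.

\begin{theorem}\label{thm:local}
For every $f$ on $S$ and every $G\subset\F_q^3$,
\[\sum_{x\in G}|\cF f(x)|^2\ll\big(q^2+q^{7/4}|G|^{1/2}\big)\|f\|_2^2.\]
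\end{theorem}

\begin{proof}
Put $\delta=|G|/q^3$ and $h=q^{-3}\widehat{1_G}$. Then $h(-v)=\overline{h(v)}$ and $h(0)=\|h\|_2^2=\delta$. Define an operator on $\ell^2(S)$ by $Hf=(h*f)|_S$. By Plancherel's theorem,
\[\sum_{\xi\in S}Hf(\xi)\overline{f(\xi)}=\|h*f\|_2^2=q^{-3}\sum_{x\in G}|\cF f(x)|^2.\]
So $0\le H\le I$, and we must show that the largest eigenvalue $\theta$ of $H$ satisfies $\theta\ll q^{-1}+q^{1/4}\delta^{1/2}$.

Let $f$ be a corresponding unit eigenvector, and set $\phi_u(\xi)=f(\xi)h(u-\xi)$. Then $\sum_u\|\phi_u\|_2^2=\delta$. If $z=\xi+\zeta-u$, then $h(z-\xi)\overline{h(z-\zeta)}=h(u-\xi)\overline{h(u-\zeta)}$. Hence
\begin{equation}\label{identity}
\begin{split}
\theta^2-\frac\theta q&=\sum_{z\in\F_q^3}\Big(1_S(z)-\frac1q\Big)|h*f(z)|^2\\
&=\sum_{u\in\F_q^3}\sum_{\xi,\zeta\in S}\Big(1_S(\xi+\zeta-u)-\frac1q\Big)\phi_u(\xi)\overline{\phi_u(\zeta)}.
\end{split}
\end{equation}
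The terms with $u=0$ contribute at most $\|\phi_0\|_1^2\le\delta$. The terms with $\xi=u$ add up to
\[(1-q^{-1})\sum_{u\in S}\delta f(u)\overline{Hf(u)}=(1-q^{-1})\delta\theta,\]
and so do those with $\zeta=u$. The terms common to these two families are nonnegative, so their union contributes at most $2\delta$. By Theorem \ref{thm:inc}, the remaining terms contribute $O(q^{1/2}\delta)$. Thus $\theta^2\le\theta/q+O(q^{1/2}\delta)$, which gives the required bound.
\end{proof}

The second bound concerns the additive energy $E(A)$, the number of solutions of $a+b=c+e$ in $A$. From now on,
\[\alpha=\tfrac12\ \text{ with $q$ arbitrary,}\qquad\text{or}\qquad\alpha=\tfrac13\ \text{ with $q$ prime.}\]
In both cases, $n$ points and $n$ lines in $\mathbb P^2(\F_q)$ have $O(n^{1+\alpha}+n^2/q)$ incidences. For $\alpha=1/2$ this follows from the Cauchy--Schwarz inequality. For $\alpha=1/3$ it is \cite[Theorem 1]{Le2} or \cite[Theorem 1.1]{MX}, applied in three affine charts. The next lemma is the usual count of right angles, as in \cite{KP,PX2}.

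\begin{lemma}\label{lem:energy}
For $A\subset S$, we have $E(A)\ll|A|^{2+\alpha}+|A|^3/q$.
\end{lemma}

\begin{proof}
Fix $u\in A$. By \eqref{right}, the pairs $\xi,\zeta\in A\setminus\{u\}$ with $\xi+\zeta-u\in S$ are incidences between the distinct points $[\xi-u]$ and the distinct lines $(\zeta-u)^\perp$. At most $2|A|$ further pairs involve $u$. Now sum over $u$.
\end{proof}

We need both bounds for arbitrary functions. For $1/2\le\beta\le1$, put
\[[f]_\beta=\|f\|_1^{2\beta-1}\|f\|_2^{2-2\beta}.\]
Then $[1_A]_\beta=|A|^\beta$, and $\|f\|_{1/\beta}\le[f]_\beta$ by H\"older's inequality.

\begin{lemma}\label{lem:3d}
For all $f$ on $S$ and $g$ on $\F_q^3$,
\begin{align}
|B(f,g)|&\ll[f]_{1/2}\big(q[g]_{1/2}+q^{7/8}[g]_{3/4}\big),\label{B1}\\
|B(f,g)|&\ll\big(q^{3/4}[f]_{(2+\alpha)/4}+q^{1/2}[f]_{3/4}\big)[g]_{3/4}.\label{B2}
\end{align}
\end{lemma}

\begin{proof}
Assume $f,g\ne0$. Let $n=\lceil\|g\|_1^2/\|g\|_2^2\rceil\le q^3$, and let $G$ consist of $n$ points where $|\cF f|$ is largest. Outside $G$ we have $|\cF f|\le n^{-1/2}\|1_G\cF f\|_2$. So $|B(f,g)|\le2\|g\|_2\|1_G\cF f\|_2$, and Theorem \ref{thm:local} gives \eqref{B1}.

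Next let $A_k=\{2^{k-1}<|f|\le2^k\}$ for $k\in\mathbb Z$. By orthogonality and Lemma \ref{lem:energy},
\[\|\cF f\|_4\le\sum_k2^k\big(q^3E(A_k)\big)^{1/4}\ll\sum_k2^k\big(q^{3/4}|A_k|^{(2+\alpha)/4}+q^{1/2}|A_k|^{3/4}\big).\]
We have $|A_k|\ll\min\{2^{-k}\|f\|_1,4^{-k}\|f\|_2^2\}$. Splitting the sum at $2^k=\|f\|_2^2/\|f\|_1$ shows that $\sum_k2^k|A_k|^\beta\ll[f]_\beta$ for $1/2<\beta<1$. Since $|B(f,g)|\le\|\cF f\|_4[g]_{3/4}$, we obtain \eqref{B2}.
\end{proof}

\section{A reduction to three dimensions}
Let $S=S_j$ now be an elliptic sphere in dimension $d=2m+3$, so that $|S|\sim q^{d-1}$. We transfer estimates from $\F_q^3$ by passing to a random subquotient. A reduction of a similar flavour, from even dimensions to the plane, was found for the distance problem by Pham, Shen and Xue \cite{PSX}.

\begin{lemma}\label{lem:transfer}
Suppose that the elliptic spheres in $\F_q^3$ satisfy
\[|B(f,g)|\le\sum_\nu C_\nu[f]_{\beta_\nu}[g]_{\gamma_\nu}\quad\text{for all } f,g,\]
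where $\beta_\nu,\gamma_\nu\in[1/2,1]$. Let $A\subset S$ and $G\subset\F_q^d$, put $K=|A|/q^m$ and $L=|G|/q^m$, and assume $L\le q^3$. If $|f|\le1_A$ and $|g|\le1_G$, then
\[|B(f,g)|\ll q^{2m}\sum_\nu C_\nu\big(K^{1/2}+K^{\beta_\nu}\big)\big(L^{1/2}+L^{\gamma_\nu}\big).\]
If every $\beta_\nu$ equals $1/2$, this holds for arbitrary $f$ on $S$, with $K=\|f\|_2^2/q^m$.
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Choose a totally isotropic subspace $W$ of dimension $m$ and a point $x\in\F_q^d$, uniformly and independently. The form induced on $W^\perp/W$ has determinant $(-1)^m$ up to squares, so it is isometric to $(-1)^mQ$ on $\F_q^3$. Under this isometry, $(S\cap W^\perp)/W$ becomes the elliptic sphere of radius $(-1)^mj$. The sign in the pairing is absorbed by $y\mapsto(-1)^my$.

For cosets $\bar\xi\subset S\cap W^\perp$ and $\bar y\subset W^\perp$ of $W$, define
\[f_*(\bar\xi)=\sum_{\xi\in\bar\xi}f(\xi)\chi(x\cdot\xi),\qquad g_*(\bar y)=\sum_{y\in\bar y}g(x+y).\]
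Then
\[B(f_*,g_*)=\sum_{\xi\in S\cap W^\perp}\ \sum_{y\in x+W^\perp}f(\xi)g(y)\chi(y\cdot\xi).\]
By Witt's theorem, each $\xi\in S$ lies in $W^\perp$ with the same probability $\varpi=q^m(q^2-q)/|S|\sim q^{-m}$. Averaging first over $x$ and then over $W$, we find
\begin{equation}\label{mean}
\EE B(f_*,g_*)=\varpi q^{-m}B(f,g),\qquad\EE\|f_*\|_2^2=\varpi\|f\|_2^2\ll K.
\end{equation}

We need some further probabilities. The orbit of a vector $y\ne0$ under the orthogonal group consists of all nonzero vectors with the same value of $Q$. It has $\sim q^{d-1}$ elements, of which $O(q^{m+2})$ lie in $W^\perp$ and at most $q^m$ lie in $W$. Hence
\begin{equation}\label{prob}
\Pr(y\in W^\perp)\ll q^{-m},\qquad\Pr(y\in W)\ll q^{-m-2}\,1_{Q(y)=0}.
\end{equation}
Now let $\xi,\xi'\in S$ with $\xi'\ne\pm\xi$. Conditionally on $\xi\in W^\perp$, the space $W$ is uniform among the totally isotropic $m$-dimensional subspaces of $\xi^\perp$, a nondegenerate space of dimension $2m+2\ge4$. The projection of $\xi'$ to $\xi^\perp$ is nonzero. Its orbit in $\xi^\perp$ has $\sim q^{2m+1}$ elements, and $O(q^{m+1})$ of them lie in $W^\perp$. So $\Pr(\xi,\xi'\in W^\perp)\ll q^{-2m}$. Together with \eqref{prob}, this gives
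\begin{align*}
\EE\|f_*\|_1^2&\le\sum_{\xi,\xi'\in A}\Pr(\xi,\xi'\in W^\perp)\ll K+K^2,\\
\EE\|g_*\|_1^2&\le q^{-m}\sum_{y,y'\in G}\Pr(y-y'\in W^\perp)\ll L+L^2.
\end{align*}

Since $d$ is odd, completing the square shows that the Fourier transform of the cone $\{Q=0\}$ at $z\ne0$ has modulus
\[q^{d/2-1}\Big|\sum_{t\ne0}\eta(t)\chi\big(-Q(z)/(4t)\big)\Big|\le q^{m+1}.\]
So $O(|G|^2/q+q^{m+1}|G|)$ pairs $y,y'\in G$ satisfy $Q(y-y')=0$. By \eqref{prob} and the assumption $L\le q^3$,
\[\EE\|g_*\|_2^2\le q^{-m}\sum_{y,y'\in G}\Pr(y-y'\in W)\ll L+L^2/q^3\ll L.\]
H\"older's inequality now yields $\EE[f_*]_\beta^2\ll K+K^{2\beta}$ and $\EE[g_*]_\gamma^2\ll L+L^{2\gamma}$.

By \eqref{mean}, $|B(f,g)|\ll q^{2m}\,\EE|B(f_*,g_*)|$. We apply the hypothesis to $f_*$ and $g_*$, and finish with the Cauchy--Schwarz inequality. When every $\beta_\nu$ is $1/2$, the only information used about $f$ is \eqref{mean}.
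\end{proof}

\section{Extension theorems for elliptic spheres}
We first combine the last two sections.

\begin{lemma}\label{lem:main}
Let $|g|\le1_G$ and $\delta=|G|/q^{m+3}$. For every $f$ on $S$,
\begin{equation}\label{M1}
|B(f,g)|^2\ll q^d\|f\|_2^2|G|\Big(\frac1q+\min\{1,q^{1/4}\delta^{1/2}\}\Big).
\end{equation}
If $|f|\le1_A$ and $Z=\delta(|A|/q^m)^\alpha$, then
\begin{equation}\label{M2}
|B(f,g)|^2\ll q^d|A||G|\Big(\frac1q+\min\{1,Z^{1/2}\}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Plancherel's theorem gives $|B(f,g)|^2\le q^d\|f\|_2^2|G|$. So we may assume $q^{1/2}\delta\le1$ in \eqref{M1}, and $Z\le1$ in \eqref{M2}. Let $L=|G|/q^m=q^3\delta$. By \eqref{B1} and Lemma \ref{lem:transfer},
\[|B(f,g)|^2\ll q^{3m}\|f\|_2^2\big(q^2L+q^{7/4}L^{3/2}\big),\]
which is \eqref{M1}. For \eqref{M2}, put $K=|A|/q^m$.

{\bf Case 1:} If $L<1$ or $K^\alpha\ge q^{1/2}$, then \eqref{M2} follows from \eqref{M1}.

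{\bf Case 2:} If $K<1$, then $|B(f,g)|^2\le|A|^2|G|^2=q^d|A||G|\,\delta K$, and $\delta K\le Z\le Z^{1/2}$.

{\bf Case 3:} Otherwise $K\ge1$, $1\le L\le q^3$ and $K^\alpha<q^{1/2}$. Since $\alpha\ge1/3$, we have $K^{1-\alpha}\le K^{2\alpha}<q$. By \eqref{B2} and Lemma \ref{lem:transfer},
\[|B(f,g)|^2\ll q^{4m+3/2}L^{3/2}K\big(K^\alpha+K/q\big)^{1/2}\ll q^d|A||G|Z^{1/2}.\qedhere\]
\end{proof}

The following summation lemma will be used three times.

\begin{lemma}\label{lem:sum}
Let $D>2$ and $c>2/D$. Suppose that a variety $V$ satisfies
\[\|\widehat g\|_{L^2(V,d\sigma)}^2\ll|G|\Big(1+q\min\big\{1,(|G|/q^{D/2})^c\big\}\Big)\]
whenever $|g|\le1_G$. Then $R_V^*(2\to\frac{2D}{D-2})\ll1$.
\end{lemma}

\begin{proof}
Let $r=\frac{2D}{D-2}$, so that $1/r'=1/2+1/D$, and let $\|g\|_{r'}=1$. For $k\ge0$, the set $\{2^{-k-1}<|g|\le2^{-k}\}$ has at most $n_k=2^{(k+1)r'}$ elements. With $z_k=n_k/q^{D/2}$, the triangle inequality gives
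\[\|\widehat g\|_{L^2(V,d\sigma)}\ll\sum_kn_k^{-1/D}+\sum_kz_k^{-1/D}\min\{1,z_k^{c/2}\}\ll1.\]
The lemma follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
Take the supremum over unit vectors $f$ in \eqref{M1}, and divide by $|S|$. Since $q^{1/2}\delta=|G|/q^{(d+2)/2}$, this gives the hypothesis of Lemma \ref{lem:sum} with $D=d+2$ and $c=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For the necessity of \eqref{nec}, take $f=1_{\xi+W}$, with $W$ as in Section 5 and $\xi\in S\cap W^\perp$. Then $|(fd\sigma)^\vee|\sim q^{-(m+2)}1_{W^\perp}$ and $\|f\|_{L^p(S,d\sigma)}\sim q^{-(m+2)/p}$. This forces $(m+3)/r\le(m+2)/p'$.

For sufficiency, we may interpolate with the trivial $L^1\to L^\infty$ bound and increase $p$. So it is enough to treat
\[r=2+\frac4{(1-\alpha)(d+1)},\qquad p'=\frac{d+1}{d+3}\,r.\]
If $d=3$ and $\alpha=1/2$, this is Theorem \ref{thm:PX}. In all other cases $2<r<4$ and $r'<p<2$. We have to prove
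\begin{equation}\label{goal}
|B(f,g)|\ll q^{(d-1)/p'}\|f\|_p\|g\|_{r'}.
\end{equation}

Put $\gamma=1/2-1/r\in(0,1/4)$. Our choice of exponents gives $(1-\alpha)\gamma(m+2)=1/r$ and $1/p=1/2+\alpha\gamma$. With $Z$ as in Lemma \ref{lem:main}, it follows that
\[(q^d|A||G|)^{1/2}=q^{(d-1)/p'}|A|^{1/p}|G|^{1/r'}Z^{-\gamma}.\]
Fix $t$ with $r'<t<p$. Since $1<t<2$,
\[\min\big\{(q^{d-1}|A||G|)^{1/2},\,|A||G|\big\}\le q^{(d-1)/t'}(|A||G|)^{1/t}.\]
Suppose that $|f|\le1_A$ and $|g|\le1_G$, where $|A|\le2^i$ and $|G|\le2^k$. Both \eqref{M2} and the trivial bound $|B(f,g)|\le|A||G|$ increase with $|A|$ and $|G|$. Combining them with the last two displays, we get
\begin{equation}\label{block}
|B(f,g)|\ll q^{(d-1)/p'}2^{i/p}2^{k/r'}w_{ik},
\end{equation}
where $Z_{ik}=2^{k+\alpha i}q^{-(m+3+\alpha m)}$ and
\[w_{ik}=\big(2^i/q^{d-1}\big)^{1/t-1/p}\,2^{-k(1/r'-1/t)}+\min\big\{Z_{ik}^{-\gamma},Z_{ik}^{1/4-\gamma}\big\}.\]
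In the range $i,k\ge0$, $2^i\le|S|$, every row sum and column sum of $(w_{ik})$ is $O(1)$, by summing geometric series. By Schur's test, this matrix has norm $O(1)$ on $\ell^2$.

Now let $f$ and $g$ be arbitrary. List the points of $S$ in decreasing order of $|f|$, and let $A_i$ be the set of points whose position lies in $[2^i,2^{i+1})$. The numbers $a_i=2^{i/p}\max_{A_i}|f|$ satisfy $\|a\|_p\ll\|f\|_p$. Define $G_k$ and $b_k=2^{k/r'}\max_{G_k}|g|$ in the same way, so that $\|b\|_{r'}\ll\|g\|_{r'}$. By \eqref{block},
\[q^{-(d-1)/p'}|B(f,g)|\ll\sum_{i,k}w_{ik}a_ib_k\ll\|a\|_2\|b\|_2\le\|a\|_p\|b\|_{r'}.\]
This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Let $r=\frac{2d+6}{d+1}$, so that $(m+3)/r=(m+2)/2$. Assume Conjecture \ref{conj} in dimension $d$. Fix $W$, identify a given elliptic sphere in $\F_q^3$ with $(S\cap W^\perp)/W$ for a suitable $S$, and lift a function $f$ on it to a function $\tilde f$ supported on $S\cap W^\perp$. Then $\cF\tilde f$ vanishes outside $W^\perp$, and equals the lift of $q^m\cF f$ on $W^\perp$. Hence
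\[q^{m+m/r}\|\cF f\|_r=\|\cF\tilde f\|_r\ll|S|^{1/2}\|\tilde f\|_2\sim q^{m+1+m/2}\|f\|_2.\]
That is, $\|\cF f\|_r\ll q^{3/r}\|f\|_2$, which is $\Lambda(r)$.

Conversely, assume $\Lambda(t)$ with $t>r$. Then $|B(f,g)|\ll q^{3/t}[f]_{1/2}[g]_{1/t'}$ in three dimensions. We claim that, in dimension $d$ and for $|g|\le1_G$,
\[|B(f,g)|^2\ll q^d\|f\|_2^2|G|\Big(\frac1q+\min\{1,\delta^{1-2/t}\}\Big),\qquad\delta=|G|/q^{(d+3)/2}.\]
This follows from \eqref{M1} if $|G|<q^m$, from Lemma \ref{lem:transfer} if $q^m\le|G|\le q^{m+3}$, and from Plancherel's theorem otherwise. Now apply Lemma \ref{lem:sum} with $D=d+3$ and $c=1-2/t>2/D$.
\end{proof}

\section{The paraboloid (Theorem \ref{thm:par})}
By Lemma \ref{lem:sum} with $D=5$ and $c=1/2$, it is enough to prove Theorem \ref{thm:local} with $P$ in place of $S$. We keep the notation of that proof. The identity \eqref{identity} holds for $P$ without change. Let $\underline\xi\in\F_q^2$ denote the first two coordinates of $\xi$. For $\xi,\zeta\in P$,
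\[\xi+\zeta-u\in P\quad\Longleftrightarrow\quad2(\underline\xi-\underline u)\cdot(\underline\zeta-\underline u)=Q(\underline u)-u_3.\]

{\bf Case 1:} Suppose that $u\notin P$. The last condition is an incidence between the distinct points $[\underline\xi-\underline u:1]$ and the distinct lines with coordinates $[2(\underline\zeta-\underline u):u_3-Q(\underline u)]$. By \eqref{plane}, these $u$ contribute at most $q^{1/2}\delta$ to \eqref{identity}.

{\bf Case 2:} Suppose that $u\in P$. The part coming from $-1/q$ is nonpositive, and we discard it. As before, the terms with $\xi=u$ or $\zeta=u$ contribute at most $2\delta$ in total. For a line $\ell\subset\F_q^2$ through the origin, let $h_\ell$ be the restriction of $h$ to $(\ell\setminus\{0\})\times\F_q$. The remaining terms add up to
\[\sum_{u\in P}\sum_\ell(h_\ell*f)(u)\,\overline{(h_{\ell^\perp}*f)(u)}\le\sum_\ell\sum_{u\in P}|h_\ell*f(u)|^2.\]
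The matrix $(h_\ell(u-\xi))_{u,\xi\in P}$ is block diagonal, with one block for each coset of $\ell$. Since $-1$ is not a square, $\ell$ is not isotropic, and the part of $P$ above each coset is a parabola. A nonzero vector is a difference of two points of a parabola in at most one way. So every block has Hilbert--Schmidt norm at most $\|h_\ell\|_2$, and the last sum is at most $\sum_\ell\|h_\ell\|_2^2\le\delta$.

Altogether $\theta^2\le\theta/q+(q^{1/2}+3)\delta$. Hence $\theta\ll q^{-1}+q^{1/4}\delta^{1/2}$, and Theorem \ref{thm:par} follows. \qed

\end{document}
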